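# A short proof of the fast rate for offline learning in KL-regularized zero-sum games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Chen and Jiang proved that, under unilateral coverage, the equilibrium of a least-squares estimate of a KL-regularized zero-sum game has duality gap $O((\eta+\eta^3)C_{\rm uni}\log(|\mathcal G|/\delta)/n)$. We give a short, self-contained proof. One inequality bounds the gain of any deviation by the squared estimation error along that deviation. Applying it once, to a mixture of the true equilibrium and an arbitrary deviation, bounds the duality gap. The proof needs no formula for best responses, no softmax smoothness and no equilibrium stability lemma. A separate addendum improves $\eta^3$ to $\eta^2$.

## 1. The theorem

We use the setting of Zhang, Chen and Jiang [1].

**The game.** Contexts are drawn as $x\sim\rho$, the action set is finite, and $\eta>0$. A policy $p$ assigns to each $x$ a distribution $p(x)$ on the support $\mathcal A_x$ of a reference policy $\pi_{\rm ref}(x)$. For a payoff $g(x,a,b)\in[-1,1]$, viewed as a matrix $g(x)$, put

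$$
J_g(p,q)=\mathbb E_x\big[p(x)^\top g(x)\,q(x)\big]-R(p)+R(q),
\qquad
R(p)=\eta^{-1}\,\mathbb E_x\,\mathrm{KL}\big(p(x)\,\|\,\pi_{\rm ref}(x)\big).
$$

Neither player would deviate to a policy with $R=\infty$, so let $\mathcal Z$ be the convex set of policy pairs $w=(w_1,w_2)$ with finite $R$. A pair $\pi\in\mathcal Z$ is an *equilibrium* of $g$ if

$$
J_g(w_1,\pi_2)\le J_g(\pi_1,w_2)\qquad\text{for all }w\in\mathcal Z .
$$

The true payoff is $g^\star$, its equilibrium is $\pi^\star$, and

$$
\mathrm{DualGap}(\pi)=\sup_{w\in\mathcal Z}\big\{J_{g^\star}(w_1,\pi_2)-J_{g^\star}(\pi_1,w_2)\big\}.
$$

**The data and the algorithm.** We observe $n$ independent samples $(z_i,y_i)$. The triple $z_i=(x_i,a_i,b_i)$ has law $\mu=\rho\times\pi_b$, where $\pi_b$ is the behavior policy. The label is $y_i=g^\star(z_i)+\xi_i$, with 1-sub-Gaussian noise: $\mathbb E[e^{\lambda\xi_i}\mid z_i]\le e^{\lambda^2/2}$ for all $\lambda$. The algorithm takes a minimizer $\hat g$ of $\sum_i(g(z_i)-y_i)^2$ over a class $\mathcal G$ of $[-1,1]$-valued payoffs. It returns the equilibrium $\hat\pi$ of $\hat g$.

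**The assumptions.**

* *Realizability.* The class $\mathcal G$ is finite and contains $g^\star$.
* *Unilateral concentrability.* Call $\nu$ *unilateral* if it equals $\rho\times p\times\pi_2^\star$ or $\rho\times\pi_1^\star\times p$ for some policy $p$. Every unilateral $\nu$ satisfies
$$
\mathbb E_{z\sim\nu}\ \sup_{g,g'\in\mathcal G}\frac{(g(z)-g'(z))^2}{\mathbb E_\mu(g-g')^2}\le C_{\rm uni},
$$
where $0/0=0$ and $c/0=\infty$ for $c>0$.

We use only the following immediate consequence of the second assumption:

$$
\mathbb E_\nu(g-g^\star)^2\le C_{\rm uni}\,\mathbb E_\mu(g-g^\star)^2
\qquad\text{for all }g\in\mathcal G\text{ and all unilateral }\nu. \tag{1}
$$

Requiring policies to have support exactly $\mathcal A_x$ changes none of the suprema above, since any policy can be mixed with an arbitrarily small amount of $\pi_{\rm ref}$.

**Theorem 1** ([1, Theorem 4], with explicit constants). *Under these two assumptions, for all $\eta>0$, $n\ge1$ and $\delta\in(0,1)$, with probability at least $1-\delta$,*

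$$
\mathrm{DualGap}(\hat\pi)\le 48\,(\eta+32\eta^3)\,\frac{C_{\rm uni}\log(|\mathcal G|/\delta)}{n}.
$$

## 2. Previous work and what is new

**Known results.** Ye et al. [2] obtained the rate $\widetilde O(n^{-1/2})$ using pessimism. Wu et al. [3] obtained the rate $1/n$ without pessimism for preference games. Chen and Zhang [4] did so for general-sum games, under a coverage assumption anchored at $\pi_{\rm ref}$. The bounds in [3, 4] have factors exponential in $\eta$.

Theorem 1 is due to [1]. That proof splits each side of the duality gap into two terms and then uses three lemmas:

1. An identity expresses each term as a KL divergence involving a softmax best response.
2. A smoothness bound for log-sum-exp controls these divergences by differences of logits.
3. A stability lemma, proved through strong monotonicity of the game operator, bounds the distance from $\hat\pi$ to $\pi^\star$.

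The regression error is handled by an in-sample bound followed by Bernstein's inequality. The later extension to Markov games [5] keeps the same splitting and the stability lemma. I know of no simpler proof of Theorem 1 in the literature.

The closest argument in spirit is that of Lee et al. [6, Theorem 3.1]. For symmetric generalized bilinear games, they use only strong convexity and skew-symmetry to bound the gap by the squared error along the *learned* policy. Chen and Zhang [4] prove a bound of the same type. Unilateral concentrability does not directly cover the learned policy, so these bounds need a further ingredient, such as the stability lemma, to give Theorem 1.

**What is new.** We measure the error along the *deviation* instead, in inequality (5) below. We are free to choose the deviation, so we place it near $\pi^\star$ and let concavity account for all other deviations. This removes the splitting and all three lemmas. No best response is computed, and the distance from $\hat\pi$ to $\pi^\star$ never appears. The only property of KL that we use is strong convexity, which takes one application of Cauchy–Schwarz.

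Section 4 also improves $\eta+\eta^3$ to $\eta+\eta^2$ for the same algorithm and assumptions. To my knowledge this is new. The proof of Theorem 1 does not depend on it.

**Borrowed ideas.** The skew-symmetric form of a zero-sum game is classical [7]. The cancellation it provides is used at $\pi^\star$ in [1] and at $\hat\pi$ in [6]. Bounds that hold for every comparator are familiar from pessimistic offline learning [8], and localization by a convex combination is familiar from M-estimation [9]. Section 3.2 follows the coverage step of [1]. Section 3.3 is the standard exponential-moment argument for fast rates (see [10]). Every step is proved below.

## 3. Proof of Theorem 1

### 3.1 The duality gap

Regard a policy pair at context $x$ as one vector with $2|\mathcal A_x|$ coordinates, which sum to 2. For vector-valued functions of $x$, write

$$
\langle u,v\rangle=\mathbb E_x\,u^\top v,\qquad
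\|u\|^2=\mathbb E_x\|u\|_1^2,\qquad
\|v\|_*^2=\mathbb E_x\|v\|_\infty^2 ,
$$

so that $\langle u,v\rangle\le\|u\|\,\|v\|_*$. Let $h=g^\star-\hat g$ and

$$
S(x)=\begin{pmatrix}0&h(x)\\-h(x)^\top&0\end{pmatrix}.
$$

This matrix is skew-symmetric. Its entries lie in $[-2,2]$, so $\|Sv\|_*\le2\|v\|$.

**Proposition.** $\ \mathrm{DualGap}(\hat\pi)\le 2\eta\,(1+32\eta^2)\,\|S\pi^\star\|_*^2$.

*Proof.* Let

$$
F(w)=J_{g^\star}(w_1,\hat\pi_2)-J_{g^\star}(\hat\pi_1,w_2),
$$

so that $\mathrm{DualGap}(\hat\pi)=\sup_{\mathcal Z}F$. Define $\hat F$ in the same way with $\hat g$ in place of $g^\star$. The two equilibrium conditions give

$$
F(\pi^\star)\ge0,\qquad \hat F\le0=\hat F(\hat\pi).
$$

The regularizers cancel in $F-\hat F$, so by skew-symmetry

$$
F(w)-\hat F(w)=\langle w,S\hat\pi\rangle=\langle w-\hat\pi,\,Sw\rangle. \tag{2}
$$

Both $F$ and $\hat F$ are strongly concave. For $\Phi\in\{F,\hat F\}$, $u,v\in\mathcal Z$ and $0<t<1$,

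$$
\Phi\big((1-t)u+tv\big)\ge(1-t)\Phi(u)+t\,\Phi(v)+\frac{t(1-t)}{4\eta}\|v-u\|^2. \tag{3}
$$

Indeed, $\Phi(w)$ is an affine function minus $R(w_1)+R(w_2)$. At a fixed $x$, along $w=(1-t)u+tv$, the sum of the two KL terms has second derivative

$$
\sum_{j:\,w[j]>0}\frac{(v[j]-u[j])^2}{w[j]}\ \ge\ \frac{\|v-u\|_1^2}{\sum_jw[j]}=\frac12\|v-u\|_1^2
$$

by Cauchy–Schwarz. Integrating in $t$ and averaging over $x$ gives (3).

*Step 1: a bound for every deviation.* Apply (3) to $\hat F$ with $u=\hat\pi$ and $v=w$. The left side is at most 0. Dividing by $t$ and letting $t\to0$ gives

$$
\hat F(w)\le-\frac{\|w-\hat\pi\|^2}{4\eta}. \tag{4}
$$

By (2) and (4), every $w\in\mathcal Z$ satisfies

$$
F(w)\le\|w-\hat\pi\|\,\|Sw\|_*-\frac{\|w-\hat\pi\|^2}{4\eta}\le\eta\,\|Sw\|_*^2. \tag{5}
$$

*Step 2: apply it to a mixture.* Fix $v\in\mathcal Z$. Put $s=\|v-\pi^\star\|$ and $w=(1-t)\pi^\star+tv$, so that $\|Sw\|_*\le\|S\pi^\star\|_*+2ts$. Bound $F(w)$ from below by (3) and $F(\pi^\star)\ge0$, and from above by (5):

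$$
tF(v)+\frac{t(1-t)}{4\eta}\,s^2\ \le\ F(w)\ \le\ 2\eta\,\|S\pi^\star\|_*^2+8\eta t^2s^2 .
$$

For $t=1/(1+32\eta^2)$ the two terms in $s^2$ are equal. Hence $F(v)\le2\eta\|S\pi^\star\|_*^2/t$, which is the claim. $\square$

### 3.2 Coverage

Let $|S|$ denote the entrywise absolute value of $S$. The coordinates of $|S|\pi^\star$ are the numbers $\mathbb E_{b\sim\pi_2^\star}|h(x,a,b)|$ and $\mathbb E_{a\sim\pi_1^\star}|h(x,a,b)|$. By Jensen's inequality,

$$
\|S\pi^\star\|_*^2\le\big\||S|\pi^\star\big\|_*^2
\le\mathbb E_x\max_{a\in\mathcal A_x}\mathbb E_{b\sim\pi_2^\star}h^2+\mathbb E_x\max_{b\in\mathcal A_x}\mathbb E_{a\sim\pi_1^\star}h^2
\le2C_{\rm uni}\,\mathbb E_\mu h^2. \tag{6}
$$

The last step is (1), because choosing a maximizing action at each $x$ defines a policy.

### 3.3 Least squares

Fix $g\in\mathcal G$ and put $f=g-g^\star$, so that $f^2\le4$. The excess squared loss of $g$ over $g^\star$ on sample $i$ is $\ell_i=f(z_i)^2-2\xi_if(z_i)$. Sub-Gaussianity and the bound $e^{-u}\le1/(1+u)$ for $u\ge0$ give

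$$
\mathbb E\,e^{-\ell_i/4}\le\mathbb E_\mu e^{-f^2/8}\le1-\mathbb E_\mu\frac{f^2}{8+f^2}\le1-\frac{\mathbb E_\mu f^2}{12}.
$$

Since $g^\star\in\mathcal G$, the event $\hat g=g$ forces $\sum_i\ell_i\le0$. By Markov's inequality and independence,

$$
\Pr(\hat g=g)\le\mathbb E\,e^{-\sum_i\ell_i/4}\le e^{-n\,\mathbb E_\mu f^2/12}.
$$

Sum this over those $g$ with $\mathbb E_\mu f^2>12\log(|\mathcal G|/\delta)/n$. It follows that, with probability at least $1-\delta$,

$$
\mathbb E_\mu h^2\le\frac{12\log(|\mathcal G|/\delta)}{n}. \tag{7}
$$

The Proposition, (6) and (7) together prove Theorem 1. $\blacksquare$

**Remark.** The Proposition uses the regularizer and the policy class only through (3) and the convexity of $\mathcal Z$. It therefore holds for any regularizer that is 1-strongly convex in $\ell_1$. It also holds for any convex policy classes, with the equilibria and the gap taken relative to those classes. In these settings best responses need not have a softmax form.

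## 4. Addendum: replacing $\eta^3$ by $\eta^2$

Using the specific form of KL, inequality (5) gives a better dependence on $\eta$.

**Theorem 2.** *Under the assumptions of Theorem 1, with probability at least $1-\delta$,*

$$
\mathrm{DualGap}(\hat\pi)\le96\,(\eta+2\eta^2)\,\frac{C_{\rm uni}\log(|\mathcal G|/\delta)}{n}.
$$

*Proof.* Let $\sigma=\big\||S|\pi^\star\big\|_*$ and $K(x)=\sum_{i=1}^2\mathrm{KL}(\hat\pi_i(x)\,\|\,\pi_i^\star(x))$.

Define the policy $p^\dagger\propto\pi_{\rm ref}\exp(\eta\,g^\star\pi_2^\star)$, coordinatewise at each $x$. Expanding the logarithm shows that

$$
J_{g^\star}(p,\pi_2^\star)=c-\eta^{-1}\,\mathbb E_x\mathrm{KL}(p\,\|\,p^\dagger),
$$

where $c$ does not depend on $p$. So the maximizer $\pi_1^\star$ equals $p^\dagger$ almost everywhere, and

$$
J_{g^\star}(\pi_1^\star,\pi_2^\star)-J_{g^\star}(\hat\pi_1,\pi_2^\star)=\eta^{-1}\,\mathbb E_x\mathrm{KL}(\hat\pi_1\,\|\,\pi_1^\star).
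$$

This is the usual Gibbs identity. Add the corresponding identity for the second player and apply (5) at $w=\pi^\star$:

$$
\mathbb E_xK=\eta F(\pi^\star)\le\eta^2\sigma^2. \tag{8}
$$

Next, for $\alpha\ge0$, $\beta>0$ and $\theta\in[0,1]$,

$$
\alpha\theta\le\alpha\log\frac\alpha\beta-\alpha+\beta e^\theta\le\alpha\log\frac\alpha\beta-\alpha+\beta+2\beta\theta .
$$

The first inequality is $1+u\le e^u$ at $u=\theta-\log(\alpha/\beta)$, and is trivial if $\alpha=0$. The second is $e^\theta\le1+2\theta$.

Fix $x$ and a row $k$ of $S(x)$. Take $\alpha=\hat\pi[j]$, $\beta=\pi^\star[j]$ and $\theta=|S_{kj}|/2$, and sum over $j$. Since $\hat\pi$ and $\pi^\star$ have the same total mass, we obtain, for almost every $x$,

$$
\|S\hat\pi\|_\infty\le2K+2\,\big\||S|\pi^\star\big\|_\infty. \tag{9}
$$

Finally, let $v\in\mathcal Z$ and $r=\|v-\hat\pi\|$. By (2) and skew-symmetry, $F(v)-\hat F(v)=\langle v-\hat\pi,S\hat\pi\rangle$. Use (4), then (9) with the pointwise bound $\|v-\hat\pi\|_1\le4$, and then (8):

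$$
F(v)\le\langle v-\hat\pi,S\hat\pi\rangle-\frac{r^2}{4\eta}
\le8\,\mathbb E_xK+2r\sigma-\frac{r^2}{4\eta}
\le(8\eta^2+4\eta)\,\sigma^2 .
$$

By (6) and (7), $\sigma^2\le24\,C_{\rm uni}\log(|\mathcal G|/\delta)/n$ with probability at least $1-\delta$. Taking the supremum over $v$ completes the proof. $\blacksquare$
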